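\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}\newcommand{\sa}{{\rm sa}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\Tr}{Tr}

\title{Automatic analyticity of positive definite functions\\ on ball semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

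\begin{document}
\maketitle

\begin{abstract}
The open unit ball of a real seminormed involutive algebra $(\cA,p)$ is an involutive semigroup. Belti\c t\u a and Neeb proved that a bounded dilatable positive definite function on it is completely positive, and factors through the exponential $C^*$-algebra $e^{C^*(\cA,p)}$, if and only if it is analytic. We determine how much of this regularity has to be assumed. For arbitrary $(\cA,p)$, smoothness near $0$ on two-dimensional subspaces suffices, and so does positivity on matrices of rank two. For a real or complex $C^*$-algebra, continuity suffices if and only if there is no non-zero finite-dimensional representation. For a unital one, no regularity is needed if and only if it is properly infinite.

We also describe all continuous bounded representations of the ball of an arbitrary complex $C^*$-algebra. Each is an analytic representation multiplied by a central factor. In the irreducible case this factor is an explicit product of powers of determinants.
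\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\cA,p)$ be a {\it real seminormed involutive algebra}, that is, a real $*$-algebra with a $*$-invariant submultiplicative seminorm, normalized by $p(1)=1$ if there is a unit. The set $\ball(\cA,p)=\{a: p(a)<1\}$ is a $*$-semigroup under multiplication, and its bounded representations have unitary representations of the unitary group of $\cA$ as boundary values. Belti\c t\u a and Neeb \cite{BN15} reduced the {\it analytic} representations of this semigroup to the linear representations of one $C^*$-algebra. Our aim is to remove the assumption of analyticity.

Let $V$ be a complex Hilbert space. A function $\phi\colon\ball(\cA,p)\to B(V)$ is {\it positive definite} if all matrices $(\phi(a_j^*a_k))$ are positive. It is {\it completely positive} if $(\phi(a_{jk}))\ge0$ whenever $(a_{jk})$ is a sum of matrices $B^*B$, $B\in M_n(\cA)$, and has its entries in the ball. It is {\it dilatable} if $\phi=\iota^*\pi(\cdot)\iota$ for a $*$-representation $\pi$ of the semigroup and a bounded operator $\iota$; this implies positive definiteness. Let $\eta\colon\cA\to C^*(\cA,p)$ be the enveloping complex $C^*$-algebra, let $e^{C^*(\cA,p)}$ be the $c_0$-direct sum of its symmetric maximal tensor powers, and put $\Gamma(a)=\sum_{n\ge0}\eta(a)^{\otimes n}$.

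According to \cite[Thm.~1.1]{BN15}, three properties of a bounded dilatable function $\phi$ are equivalent: complete positivity, analyticity for some locally convex topology making $p$ continuous, and property (iv) below. Our first theorem weakens the first two conditions, in the same generality.

\begin{thm}\label{thm:A}
Let $(\cA,p)$ be a real seminormed involutive algebra. For a bounded dilatable function $\phi\colon\ball(\cA,p)\to B(V)$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\phi$ is completely positive.
\item[\rm(ii)] For some $\eps\in(0,\frac12]$, the matrix $(\phi(a_j^*a_k+b_j^*b_k))_{j,k}$ is positive for all finite families with $p(a_j),p(b_j)<\eps$.
\item[\rm(iii)] For all $a,b\in\cA$ and $v\in V$, the function $(s,t)\mapsto\la\phi(sa+tb)v,v\ra$ is $C^\infty$ in some neighborhood of $0\in\R^2$.
\item[\rm(iv)] $\phi=\Phi\circ\Gamma$ for a linear completely positive map $\Phi\colon e^{C^*(\cA,p)}\to B(V)$.
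\end{itemize}
\end{thm}

Our main results concern $C^*$-algebras, and they assume no differentiability. A {\it real $C^*$-algebra} is a norm closed real $*$-subalgebra of some $B(\cH)$, so complex $C^*$-algebras are included. {\it Continuity} refers to the norm on $\cA$ and the weak operator topology on $B(V)$.

\begin{thm}\label{thm:B}
Let $\cA$ be a real $C^*$-algebra.
\begin{itemize}
\item[\rm(a)] All bounded continuous positive definite functions on $\ball(\cA)$ have the properties {\rm(i)--(iv)} if and only if $\cA$ has no non-zero finite-dimensional $*$-representation.
\item[\rm(b)] If $\cA$ is unital, then all bounded positive definite functions on $\ball(\cA)$ have these properties if and only if $\cA$ contains two isometries with orthogonal ranges.
\end{itemize}
\end{thm}

For instance, if $\cA$ is simple and infinite-dimensional, then $e^{C^*(\cA)}$ accounts for {\it all} continuous bounded representations of $\ball(\cA)$. A finite-dimensional representation $\sigma$ produces further ones, such as $|\det\sigma(a)|^s$. For complex algebras we show that factors of this kind are all that is missing. By a {\it representation} of the ball we always mean a non-degenerate $*$-homomorphism into the contractions of a complex Hilbert space. A {\it character} is a one-dimensional representation.

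\begin{thm}\label{thm:C}
Let $\cA$ be a complex $C^*$-algebra.
\begin{itemize}
\item[\rm(a)] Every continuous representation $\pi$ of $\ball(\cA)$ has the form
\[ \pi(a)=\chi(a)\,\hat\rho(\Gamma(a)), \]
where $\hat\rho\colon e^{C^*(\cA)}\to\pi(\ball(\cA))''$ is a linear $*$-representation and $\chi$ is a continuous representation of $\ball(\cA)$ with values in the center of $\pi(\ball(\cA))''$.
\item[\rm(b)] The continuous characters of $\ball(\cA)$ are exactly the functions
\begin{equation}\label{eq:char}
\chi(a)=\prod_{\sigma\in\Sigma}|\det\sigma(a)|^{s_\sigma}\Big(\frac{\det\sigma(a)}{|\det\sigma(a)|}\Big)^{k_\sigma}.
\end{equation}
Here $\Sigma$ is the spectrum of a unital (possibly zero) quotient of $\cA$, it is at most countable, and it consists of finite-dimensional representations. Further, $s_\sigma>0$, $\sum s_\sigma\dim\sigma<\infty$, and the $k_\sigma$ are integers, almost all zero. A factor is read as $0$ if $\det\sigma(a)=0$.
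\end{itemize}
\end{thm}

In particular, the continuous irreducible representations are exactly the non-zero products of a character \eqref{eq:char} and an irreducible analytic representation. The corresponding factorization of positive definite functions is Corollary~\ref{cor:fact}.

The proofs of Theorems~\ref{thm:B} and \ref{thm:C} rest on the following facts about a continuous representation $\pi$.
\begin{itemize}
\item The formula $\pi(\exp h)=\exp L(h)$ defines a positive linear map on self-adjoint elements. Its extension to $\cA^{**}$ maps projections to operators with integer spectrum, except on the finite type~I part (Proposition~\ref{prop:int}).
\item In the complex case, $\pi$ is determined by its values on the identity component of the invertible group (Lemma~\ref{lem:G}), although this group need not be dense.
\end{itemize}

The structure theory of nonlinear completely positive maps on $C^*$-algebras is due to Ando--Choi \cite{AC86}, Arveson \cite{Ar87} and Hiai--Nakamura \cite{HN87}. The closest predecessor of this paper is \cite{BN15}, whose linearization of analytic representations we use. Its sequel \cite{BN16} studies the polynomial representations in detail. Other classes of nonlinear positive maps, among them $n$-positive and tracial ones, are treated in \cite{DM18,DKM22,NW20}.

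Testing positivity on matrices of bounded rank is a familiar idea for $\cA=\R$; see Rudin \cite{Ru59} and Guillot--Khare--Rajaratnam \cite{GKR14}. For the compact operators, Theorem~\ref{thm:B}(a) is closely related to the Kirillov--Olshanski theory (see \cite{Ne13}), from which we borrow the idea of looking at vectors fixed by a corner. Continuous multiplicative functionals with values in the spectrum are studied in \cite{TSB17}. The modulus of our central factor is a Fuglede--Kadison determinant \cite{FK52}, and the well-known discontinuity of such determinants is the mechanism behind Proposition~\ref{prop:int}.

Section~\ref{sec:2} collects what we need from \cite{BN15}, and Section~\ref{sec:3} proves Theorem~\ref{thm:A}. Section~\ref{sec:4} analyzes the map $L$. In Section~\ref{sec:5} we construct the two factors of Theorem~\ref{thm:C}. The main theorems are deduced in Section~\ref{sec:6}. The examples in Section~\ref{sec:7} show that Theorem~\ref{thm:A} is sharp, that Theorem~\ref{thm:B}(a) needs completeness, and that Theorem~\ref{thm:C}(a) is false for real $C^*$-algebras.

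\section{Basic concepts}\label{sec:2}

In this section we recall some dilation theory and decompose representations according to their degree.

\subsection*{Dilations}

We use the following results of \cite{BN15}, numbered as in the arXiv version.
\begin{itemize}
\item[(D1)] Let $\psi$ be a positive definite function on a unital $*$-semigroup with $\|\psi\|\le C\alpha$, where $\alpha\ge0$ is submultiplicative and $*$-invariant. Then $\psi=W^*\Pi(\cdot)W$ with $\Pi$ a unital $*$-representation and $\|\Pi\|\le\alpha$ (Prop.~3.4, Rem.~3.5).
\item[(D2)] A bounded dilatable function on $\ball(\cA,p)$ has a {\it minimal dilation} $(\pi,\cH,\iota)$, meaning that $\pi$ is a representation and the vectors $\pi(a)\iota v$ are total (loc.\ cit.). A bounded positive definite function is dilatable if $\cA$ is unital (Thm.~3.18), or if it is continuous and $\cA$ is a real $C^*$-algebra (Ex.~3.8(c)).
\item[(D3)] A representation extends uniquely to a contractive representation of the multiplier semigroup with $\pi(m)\pi(a)=\pi(ma)$ (Lemma~3.13). The commutant is unchanged.
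\item[(D4)] The analytic representations of $\ball(\cA,p)$ are those of the form $\hat\pi\circ\Gamma$, with $\hat\pi$ a $*$-representation of $e^{C^*(\cA,p)}$ having the same commutant (Thm.~6.8). In particular, they are stable under direct sums.
\end{itemize}

\subsection*{The degree of a representation}

Put $\cA^1=\cA$ if $\cA$ is unital. Otherwise let $\cA^1$ be the unitization, with $p(a+t1)=p(a)+|t|$. From Section~\ref{sec:4} on we use the real or complex $C^*$-unitization instead. By (D3), a representation $\pi$ extends to the closed unit ball of $\cA^1$.

The operators $\pi(r1)$, $0<r<1$, form a semigroup of positive contractions in the center of $\pi(\ball(\cA,p))''$. They increase with $r$, so the relation $\pi(r^t1)=\pi(r1)^t$ passes from rational to all $t>0$. Their common kernel is zero by non-degeneracy. Hence $\pi(r1)=r^D$ for a self-adjoint operator $D\ge0$ affiliated with the center.

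We say that $\pi$ has {\it degree $\le N$} if $D\le N$. The spectral projections of $D$ split any representation into a direct sum of representations of bounded degree. If $D\le N$, then $\pi(ta):=t^D\pi(a)$, $t>0$, extends $\pi$ to a unital $*$-preserving multiplicative map on $\cA^1$ with
\begin{equation}\label{eq:growth}
\|\pi(a)\|\le\max(1,p(a))^N.
\end{equation}
We use this extension without further comment.

\begin{lem}\label{lem:poly}
Let $\pi$ have bounded degree. If all maps $t\mapsto\pi(a+tb)$, $a,b\in\cA$, are polynomials of degree at most some fixed $d$, then $\pi$ is analytic.
\end{lem}

\begin{proof}
Lagrange interpolation in each variable shows that $\pi$ is a polynomial on every finite-dimensional subspace, necessarily of degree $\le d$. So $\pi(a)=\sum_{n\le d}\beta_n(a,\dots,a)$ with symmetric $n$-linear maps $\beta_n$. By interpolation and polarization, the boundedness of $\pi$ on the ball implies that each $\beta_n$ is $p$-continuous.
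\end{proof}

\section{Positivity in rank two and smoothness on planes}\label{sec:3}

In this section we prove Theorem~\ref{thm:A}. Both new implications use the same observation.

\begin{lem}\label{lem:moment}
Let $\mu$ be a finite positive measure on $[0,\infty)$. If $g(t)=\int t^\alpha\,d\mu(\alpha)$ agrees for small $t>0$ with a function that is $C^\infty$ near $0$, then $\mu$ is concentrated on $\N_0$.
\end{lem}

\begin{proof}
Let $\sum c_kt^k$ be the Taylor series, and assume inductively that $\mu|_{[0,n)}=\sum_{k<n}c_k\delta_k$. Then $\int_{[n,\infty)}t^{\alpha-n}\,d\mu=c_n+O(t)$ as $t\to0+$. Hence $\mu(\{n\})=c_n$, and $\int_{(n,\infty)}t^{\alpha-n-1}\,d\mu$ stays bounded. This forces $\mu((n,n+1))=0$.
\end{proof}

\begin{prop}\label{prop:A}
If a bounded dilatable function $\phi$ satisfies {\rm(ii)} or {\rm(iii)} of Theorem~{\rm\ref{thm:A}}, then its minimal dilation $\pi$ is analytic.
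\end{prop}

\begin{proof}
Assume (ii). Let $a_j,b_j\in\cA^1$ have seminorm $<\eps$, and let $\xi_j=\sum_l\pi(c_{jl})\iota v_{jl}$ with $c_{jl}\in\ball(\cA,p)$. Applying (ii) to the families $a_jc_{jl}$ and $b_jc_{jl}$ gives
\begin{equation}\label{eq:rank2}
\sum_{j,k}\la\pi(a_j^*a_k+b_j^*b_k)\xi_k,\xi_j\ra\ge0.
\end{equation}
By density this holds for all $\xi_j\in\cH$. We may therefore pass to a summand of degree $\le N$. After scaling, \eqref{eq:rank2} then holds for all $a_j,b_j\in\cA^1$.

Thus $(a,b)\mapsto\pi(a+b)$ is positive definite on the multiplicative $*$-semigroup $\cA^1\times\cA^1$. By \eqref{eq:growth} and (D1),
\[ \pi(a+b)=W^*\Pi(a,b)W,\qquad \|\Pi(a,b)\|\le\max(1,p(a),p(b))^N. \]
The positive operators $\Pi(1,t)$, $t>0$, form a group, and $t^N\le\Pi(1,t)\le1$ for $t\le1$. So $\Pi(1,t)=t^{D'}$ with $0\le D'\le N$. The function $\la t^{D'}W\xi,W\xi\ra=\la(1+t)^D\xi,\xi\ra$ is smooth at $t=0$. By Lemma~\ref{lem:moment}, $t^{D'}W$ is a polynomial in $t$ of degree $\le N$. The same is then true of
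\[ \pi(a+tb)=W^*\Pi(a,b)\,t^{D'}W,\qquad t>0. \]
Replacing $a$ by $a-sb$ with $s$ large extends this to all real $t$, and Lemma~\ref{lem:poly} applies.

Now assume (iii). For $\xi=\pi(c)\iota v$ we have $\la r^D\xi,\xi\ra=\la\phi(rc^*c)v,v\ra$. By Lemma~\ref{lem:moment}, the spectrum of $D$ lies in $\N_0$. Write $\pi=\bigoplus\pi_n$ accordingly and put $\phi_n=\iota^*\pi_n(\cdot)\iota$. For $x\in\cA$ and small $r>0$, we have the convergent series $\phi(rx)=\sum r^n\phi_n(x)$. Hence $\la\phi_n(sa+tb)v,v\ra$ is the homogeneous Taylor polynomial of degree $n$ of the function in (iii). By polarization, $\phi_n$ is a polynomial of degree $\le n$ on every affine line. So is $\pi_n$, because
\[ \la\pi_n(x)\pi_n(c)\iota v,\pi_n(d)\iota w\ra=\la\phi_n(d^*xc)v,w\ra. \]
Again Lemma~\ref{lem:poly} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \cite[Thm.~1.1]{BN15}, (iv) implies (i) and (iii). Clearly (i) implies (ii). By Proposition~\ref{prop:A} and (D4), each of (ii) and (iii) gives (iv) with $\Phi=\iota^*\hat\pi(\cdot)\iota$.
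\end{proof}

\section{Continuous representations for real $C^*$-algebras}\label{sec:4}

Throughout this section $\cA$ is a real $C^*$-algebra and $(\pi,\cH)$ is a continuous representation of degree $\le N$. Expanding $\|\pi(a)\xi-\pi(b)\xi\|^2$ shows that $\pi$ is strongly continuous. By (D3), so is its extension to $\cA^1$.

Let $\cM=(\cA^1)^{**}$. We write $c(x)$ for the central support of an element of a von Neumann algebra. For $h\ge0$, we write $s(h)$ for its support, and $\kappa(h)$ and $\kappa_\eps(h)$ for its spectral projections for $\{0\}$ and $[0,\eps)$.

The type of a summand of $\cM$ means the type of its complexification. We use the standard projection theory, which also holds in the real case \cite{ARU97,Li03}. In particular, in type~II every projection is a sum of $2^k$ equivalent ones for each $k$. The unit of a properly infinite summand is the sum of an infinite sequence of equivalent projections. We also need two approximation facts.
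\begin{itemize}
\item[(K1)] If $\cC\subseteq\cA^1$ is a $C^*$-subalgebra and $f\in\cC^{**}$ a projection, then there are nets of positive contractions $e_\nu,b_\nu\in\cC$ with $e_\nu b_\nu=b_\nu$, both converging strongly to $f$.
\item[(K2)] If $x_\nu\to x$ strongly, then $c(x_\nu)c(x)\to c(x)$ strongly.
\end{itemize}
For (K1), choose positive contractions $a_\nu\to f$ by Kaplansky's theorem, and put $e_\nu=\min(2a_\nu,1)$ and $b_\nu=(2a_\nu-1)_+$. For (K2), note that $(1-c(x_\nu))yx=(1-c(x_\nu))y(x-x_\nu)\to0$ for every $y$.

\subsection{The derived map}

Let $\g$ be the set of $x\in\cA^1$ for which $\pi(\exp tx)=\exp(t\,d\pi(x))$, $t\in\R$, with a bounded operator $d\pi(x)$. Applying $\pi$ to the Lie--Trotter product and commutator formulas shows that $\g$ is a real Lie algebra and $d\pi$ a Lie homomorphism. For $h=h^*$, the $\pi(\exp th)$ form a group of positive invertible operators, so $h\in\g$. We put $L(h):=d\pi(h)$.

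If $h\ge0$, then $\pi(\exp(-h))\le1$, so $L(h)\ge0$. Also $L(1)=D\le N$. Hence $L$ extends to a normal positive map $L\colon\cM_\sa\to\pi(\cA^1)''$ of norm $\le N$. We write $\omega_\xi=\la L(\cdot)\xi,\xi\ra$. By separate weak-$*$-continuity,
\begin{equation}\label{eq:triple}
L([[h,k],l])=[[L(h),L(k)],L(l)]\quad\text{for } h,k,l\in\cM_\sa.
\end{equation}

\begin{lem}\label{lem:L}
\begin{itemize}
\item[\rm(a)] $L$ maps commuting elements to commuting operators.
\item[\rm(b)] $L$ vanishes on $1-1_{\cA^{**}}$.
\item[\rm(c)] If $a,b\in\cA^1$, $b\ge0$ and $ba=0$, then $L(s(b))\pi(a)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $[h,k]=0$, then $C=[L(h),L(k)]$ commutes with $L(h)$ by \eqref{eq:triple}. So $\exp(itL(h))L(k)\exp(-itL(h))=L(k)+itC$, and boundedness in $t$ gives $C=0$.

(b) Let $(u_\nu)$ be an approximate unit of $\cA$. Then $\exp(u_\nu-1)a\to a$ for $a\in\cA$. By non-degeneracy, $\exp(-L(1-u_\nu))\to1$ strongly, so $L(1-u_\nu)\to0$.

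(c) From $\exp(tb)a=a$ we get $L(b)\pi(a)=0$. A normal positive functional vanishing on $b$ vanishes on $s(b)$.
\end{proof}

The next lemma expresses the continuity of $\pi$ at non-invertible elements.

\begin{lem}\label{lem:cont}
Let $0\le h\in\cA^1$ and $L(\kappa(h))\xi=0$. Then $\xi$ lies in the closure of $\pi(h)\cH$ and in the closure of $\bigcup_{\eps>0}\ker L(\kappa_\eps(h))$.
\end{lem}

\begin{proof}
The distribution $\mu$ of $h$ under $\omega_\xi$ has no atom at $0$. Given $\delta>0$, choose a continuous $g\ge0$ on $(0,\infty)$ with $g(0+)=\infty$ and $\int g\,d\mu<\delta$. Put $g_n=\min(g,n)$. The functions $\exp(-g_n)$ converge uniformly on $[0,\infty)$ to a function $k$ with $k(0)=0$. Since $0\le\pi(k(h))\le1$,
\begin{align*}
\|\xi-\pi(k(h))\xi\|^2&\le\la(1-\pi(k(h)))\xi,\xi\ra\\
&=\lim_n\big\la\big(1-\exp(-L(g_n(h)))\big)\xi,\xi\big\ra\le\int g\,d\mu<\delta.
\end{align*}
By continuity, $\|\xi-\pi(k(h))\xi\|^2<\delta$ remains true when $k$ is replaced by a uniformly close function vanishing on some interval $[0,\eps]$. Then $k(h)\in h\cA^1$ and $(\eps-h)_+k(h)=0$. So $\pi(k(h))\xi$ lies in $\pi(h)\cH$ and, by Lemma~\ref{lem:L}(c), in $\ker L(\kappa_\eps(h))$.
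\end{proof}

We shall apply it to elements whose kernel is negligible while their approximate kernels have large central support. The following lemma produces such elements.

\begin{lem}\label{lem:nest}
Let $\omega,\psi$ be normal positive functionals on $\cM$. Let $z$ be a central projection such that $\cM z$ is of type {\rm II} or $\omega(z)=0$. Let $0\le b\in\cA^1$ and $\gamma<\psi(zc(b))$. Then there are $0\le h\in\cA^1$ and a central projection $z'\le z$ with
\[ \psi(z')\ge\gamma,\quad \kappa(h)\le s(b),\quad \omega(\kappa(h))=0,\quad c(\kappa_\eps(h))\ge z'\ \text{ for all }\eps>0. \]
\end{lem}

\begin{proof}
Starting with $b_0=b$, we construct positive contractions $e_n,b_n$ in the closure of $b_{n-1}\cA^1b_{n-1}$ such that
\[ e_nb_n=b_n,\qquad \omega(e_n)<1/n,\qquad \psi(zc(b_n))>\gamma. \]
Given $b_{n-1}$, there is a projection $f\le zs(b_{n-1})$ with $c(f)=zc(b_{n-1})$ and $\omega(f)<1/n$. Indeed, if $\omega(z)=0$ we take $f=zs(b_{n-1})$, and in type~II we take a suitable one of many equivalent pieces of this projection. By (K2), sufficiently late members of the nets in (K1) serve as $e_n$ and $b_n$.

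Put $h=\sum_{n\ge1}2^{-n}(1-e_n)$ and $z'=z\inf_nc(b_n)$. The supports $s(b_n)$ decrease, so $\psi(z')\ge\gamma$. Since $\kappa(h)\le e_n\le s(b)$ for all $n$, we have $\omega(\kappa(h))=0$. For $n\le m$ we have $e_ns(b_m)=s(b_m)$, so $s(b_m)hs(b_m)\le2^{-m}$. On the central summand $1-c(\kappa_\eps(h))$ we have $h\ge\eps$. Hence $b_m$ vanishes there once $2^{-m}<\eps$.
\end{proof}

\subsection{Integrality}

For a projection $e\in\cM$, put $\zeta(e)=\exp(2\pi iL(e))$. By Lemma~\ref{lem:L}(a) and normality, $\zeta$ turns orthogonal sums into strongly convergent products.

\begin{lem}\label{lem:zeta}
The map $\zeta$ is constant along smooth paths of projections. If $\zeta(f)\xi=\xi$ for all projections $f\le e$, then the same holds for all projections $f\le c(e)$.
\end{lem}

\begin{proof}
The map $h\mapsto[e,[e,h]]$ is idempotent on $\cM_\sa$. By \eqref{eq:triple}, the bounded function $g(t)=\exp(itL(e))L(h)\exp(-itL(e))$ therefore solves $g''''+g''=0$. So it is $2\pi$-periodic, which means that $\zeta(e)$ commutes with $L(\cM_\sa)$.

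Along a smooth path of projections we have $\dot e=[[\dot e,e],e]$. Hence $\frac{d}{dt}L(e)=[X,L(e)]$ with $X=[L(\dot e),L(e)]$, and $\frac d{dt}\zeta(e)=[X,\zeta(e)]=0$.

For the second assertion, by Zorn's lemma it suffices to show that each non-zero projection $f\le c(e)$ has a non-zero subprojection joined smoothly to a subprojection of $e$. If $fe=0$, take a non-zero partial isometry $v\in f\cM e$; the unitaries $\exp(t(v-v^*))$ rotate $v^*v$ into $vv^*$. If $fe\ne0$, take the spectral projections $e_0$ of $efe$ and $f_0$ of $fef$ for $[\delta,1]$, with $\delta>0$ small. They are non-zero and satisfy $e_0f_0e_0\ge\delta e_0$ and $f_0e_0f_0\ge\delta f_0$. So $\|e_0-f_0\|<1$, and they are joined by a smooth path.
\end{proof}

\begin{prop}\label{prop:int}
If the projection $f$ is orthogonal to the finite type~{\rm I} part of $\cM$, then $L(f)$ has spectrum in $\N_0$.
\end{prop}

\begin{proof}
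We must show that $\zeta(f)=1$. Write the unit of the properly infinite part as a sum of equivalent projections $e_1,e_2,\dots$. A projection $f_1\le e_1$ can be rotated into copies $f_n\le e_n$. Since $L(f_n)\to0$ strongly, $\zeta(f_1)=\zeta(f_n)\to1$. By Lemma~\ref{lem:zeta}, $\zeta=1$ on the whole properly infinite part.

Now let $z$ be the unit of the type II$_1$ part, and let $\xi\in\cH$ and $\delta>0$. Apply Lemma~\ref{lem:nest} with $\omega=\psi=\omega_\xi$, $b=1$ and $\gamma=\omega_\xi(z)-\delta$. A vector in $\ker L(\kappa_\eps(h))$ is fixed by $\zeta(f)$ for all $f\le\kappa_\eps(h)$, and hence, by Lemma~\ref{lem:zeta}, for all $f\le z'$. By Lemma~\ref{lem:cont}, $\xi$ is a limit of such vectors. For $f\le z$ we conclude that
\[ \|\zeta(f)\xi-\xi\|=\|\zeta(f(z-z'))\xi-\xi\|\le2\pi\|L(f(z-z'))\xi\|\le2\pi\sqrt{N\delta}. \]
As $\delta$ is arbitrary, $\zeta(f)=1$.
\end{proof}

\begin{lem}\label{lem:ineq}
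If $L(f)$ has spectrum in $\N_0$ for every projection $f\in\cM$, then $0\le1-\pi(h)\le L(1-h)$ for all $h\in\cA^1$ with $0\le h\le1$.
\end{lem}

\begin{proof}
Let $h=\sum t_jf_j\in\cM$ for a finite partition $(f_j)$ of $1$ and $0<t_j\le1$. The inequality $1-\prod t_j^{n_j}\le\sum n_j(1-t_j)$ for $n_j\in\N_0$ gives $1-\exp L(\log h)\le L(1-h)$. By norm approximation this holds for all invertible $0\le h\le1$. For general $h\in\cA^1$, use the continuity of $\pi$.
\end{proof}

\section{Continuous representations for complex $C^*$-algebras}\label{sec:5}

We keep the notation of Section~\ref{sec:4} and assume in addition that $\cA$ is complex and unital. Let $G$ be the identity component of its invertible group; it is generated by the elements $\exp h$ and $\exp ih$ with $h\in\cA_\sa$. Put $\cR=\pi(\cA)''$ and let $\cZ$ be its center. We first factor $\pi$ on $G$ and then extend the factorization to $\cA$.

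\subsection{Reduction to the invertible group}

\begin{lem}\label{lem:G}
We have $\pi(G)''=\cR$. Two continuous representations of bounded degree on $\cH$ that agree on $G$ are equal.
\end{lem}

\begin{proof}
The elements $a$ for which there is a contraction $b\in\cA$ with $a=b|a|$ and $b^*b|a|=|a|$ are dense. Indeed, for a polar decomposition $x=v|x|$ we may take $a=v(|x|-\eps)_+$ and $b=v\min(|x|/\eps,1)$. For such $a$ and $|\lambda|=1$,
\[ (1-\lambda b^*)a=(b-\lambda)|a|, \]
and the elements $1-\lambda b^*$, $b-\lambda$ and $|a|$ lie in the closure of $G$. For $X\in\pi(G)'$ it follows that $\pi(1-\lambda b^*)[X,\pi(a)]=0$.

Let $\xi$ be in the range of $[X,\pi(a)]$ and put $h_\lambda=|1-\lambda b^*|^2$. Then $\pi(h_\lambda)\xi=0$ for all $\lambda$. The $\kappa(h_\lambda)$ are eigenprojections of a contraction for distinct unimodular eigenvalues, so they are mutually orthogonal. Hence $\omega_\xi(\kappa(h_\lambda))=0$ for some $\lambda$. By Lemma~\ref{lem:cont}, $\xi$ lies in the closed range of the self-adjoint operator $\pi(h_\lambda)$ as well as in its kernel, so $\xi=0$.

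For the second assertion, apply the first to the direct sum and the operator interchanging the two summands.
\end{proof}

\subsection{The polynomial factor}

Let $E$ be the center-valued trace of the finite part of $\cM$, extended by $0$ on the properly infinite part. Let $\cA_0\subseteq\cA_\sa$ be the closed real span of the elements $i[h,k]$, $h,k\in\cA_\sa$. Its annihilator consists of the hermitian traces. So its weak-$*$-closure is $\cM_\sa\cap\ker E$.

\begin{lem}\label{lem:Lambda}
We have $i\cA_0\subseteq\g$. There is a bounded, weak-$*$-continuous, real linear Lie $*$-homomorphism $\Lambda\colon\cM\to\cR$ which agrees with $d\pi$ on $\cA_\sa+i\cA_0$ and satisfies $\pi(u)\Lambda(x)\pi(u)^*=\Lambda(uxu^*)$ for all unitaries $u\in\cA$.
\end{lem}

\begin{proof}
Let $K$ be the convex hull of the $i[h,k]$ with $h,k$ self-adjoint contractions. We claim that the unit ball of $\cA_0$ lies in $8\overline K$. (This is a soft form of the commutator theorems of \cite{FH80}.) Let $\theta$ be a hermitian functional with $|\theta|\le1$ on $K$. Then $|\theta([h,k])|\le\|h\|\|k\|$ on $\cM_\sa$.

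Let $k\in\cA_0$ with $\|k\|\le1$. Each unitary $u\in\cM$ equals $\exp ih$ with $\|h\|\le4$, so $|\theta(uku^*-k)|\le4$. By Dixmier's approximation theorem, there is a central self-adjoint contraction $k_0$ with $E(k_0)=0$ and $|\theta(k_0-k)|\le4$. Thus $k_0$ lies in the properly infinite part. Choose isometries $s_j=h_j+il_j$, $j=1,2$, of that part with complementary ranges. Then
\[ k_0=k_0\sum_j[s_j^*,s_j]=2\sum_ji[k_0h_j,l_j], \]
so $|\theta(k_0)|\le4$. The claim follows from the bipolar theorem.

For $k\in K$ we have $ik\in\g$ and $\|\pi(\exp itk)-1\|\le2N^2|t|$. This estimate passes to $\overline K$ by continuity. So $d\pi$ is defined and bounded on the closed Lie subalgebra $\cA_\sa+i\cA_0$. It extends to a weak-$*$-continuous Lie $*$-homomorphism on the bidual $\cM_\sa+i(\cM_\sa\cap\ker E)$. Now put $\Lambda(h+ik)=d\pi(h+i(k-E(k)))$. This is a Lie homomorphism because $E$ has central values and kills commutators. Its equivariance is inherited from $d\pi$.
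\end{proof}

We call a projection $f\in\cM$ {\it small} in each of the following cases:
\begin{itemize}
\item[(S1)] $f$ has an infinite sequence of mutually orthogonal unitary conjugates.
\item[(S2)] $f\le z$ and $E(f)=z/n$ for a central projection $z$, where either $\cM z$ is of type I$_n$, or $\cM z$ is of type II$_1$ and $n>N$ is a power of $2$.
\end{itemize}
Every non-zero projection dominates a non-zero small one. Hence every projection is an orthogonal sum of small ones.

\begin{prop}\label{prop:split}
There are an analytic representation $\rho\colon\cA\to\cR$ of degree $\le N$, a normal positive tracial linear map $T\colon\cM_\sa\to\cZ$, and a strongly continuous $*$-homomorphism $\chi\colon G\to\cZ$ such that:
\begin{itemize}
\item[\rm(a)] $\pi=\chi\rho$ on $G$, and $\chi(\exp h)=\exp T(h)$ for $h\in\cA_\sa$.
\item[\rm(b)] $(L-T)(f)$ has spectrum in $\N_0$ for every projection $f$. In particular, $T\le L$.
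\item[\rm(c)] If positive contractions $e_\nu\in\cA$ converge strongly to a small projection, then the central supports of $\rho(1-e_\nu)$ in $\cR$ converge strongly to $1$.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Step 1: Central lower bounds.} Let $\Lambda_1,\Lambda_2$ be the complex linear and antilinear parts of $\Lambda$. Comparing homogeneities in $\Lambda([x,y])=[\Lambda(x),\Lambda(y)]$ shows that they are Lie $*$-homomorphisms with commuting ranges. Let $\cZ_0$ be the center of $\cR_0=\Lambda(\cM)''$. For $k\in\cA_\sa$, the unitaries $\pi(\exp ik)$ and $\exp\Lambda(ik)$ induce the same automorphism of $\cR_0$. So $\cZ_0\subseteq\cZ$ by Lemma~\ref{lem:G}.

Let $X=X^*\in\cR_0$ with $\exp(2\pi iX)\in\cZ_0$. There is a unique $m(X)\in\cZ_0$ such that $X-m(X)$ has spectrum in $\N_0$ and its kernel projection has central support $1$. To find it, subtract the fractional part of $X$, which is central. If $q_l$, $l\in\Z$, are the spectral projections of the remainder, subtract $l$ on $c(q_l)\prod_{r<l}(1-c(q_r))$. Clearly $m(X)$ is the largest central element below $X$.

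Suppose that $X,Y$ are two such operators, lying in commuting von Neumann algebras $\cR_1,\cR_2\supseteq\cZ_0$ that generate $\cR_0$. Then
\begin{equation}\label{eq:madd}
m(X+Y)=m(X)+m(Y).
\end{equation}
Indeed, both algebras have center $\cZ_0$. So for the two kernel projections $q,q'$, the set $\cR_1\cR_2qq'\cH=\cR_1q\cR_2q'\cH$ is total.

For a projection $f$, the operator $\exp(2\pi i\Lambda_j(f))$ is central because $\exp(2\pi if)=1$. Put $m_j(f)=m(\Lambda_j(f))$. It is invariant under unitary conjugation of $f$, which is implemented by the operators $\exp\Lambda(ik)\in\cR_0$. By \eqref{eq:madd}, for central projections $z$,
\begin{equation}\label{eq:mj}
m_1(f)+m_2(f)=m(L(f))\ge0,\qquad m_j(f)=m_j(fz)+m_j(f(1-z)).
\end{equation}

{\bf Step 2: The traces.} In case (S1) we have $n\,m_j(f)\le\|\Lambda_j\|$ for all $n$. So $m_j(f)\le0$, and \eqref{eq:mj} gives $m_j(f)=0$.

In case (S2) put $\mu_j(z)=\Lambda_j(z)-n\,m_j(f)\in\cZ_0$. We check that in type II$_1$ this does not depend on $n$. Write $z=g_1+\dots+g_{2n}$ with equivalent projections $g_l$. The operators $X_l=L(g_l)-m(L(g_l))$ commute, have spectrum in $\N_0$, and have sum $\le N<n$. So the kernels of the $n$ operators $X_{2l-1}+X_{2l}$ span $\cH$. These operators are unitarily conjugate in $\cR_0$, so each kernel projection has central support $1$. Since
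\[ 0\le\Lambda_j(g_1+g_2)-2m_j(g_1)\le X_1+X_2, \]
it follows that $m_j(g_1+g_2)=2m_j(g_1)$, as required.

As $z$ is a sum of $n$ conjugates of $f$, we have $\mu_j(z)\ge0$. By \eqref{eq:mj}, $\mu_1(z)+\mu_2(z)\le L(z)$, and $\mu_j$ is finitely additive on the central projections of each summand of type I$_n$ or II$_1$. Since $L$ is normal, $\mu_j$ extends to a normal positive map on the center of the finite part.

Put $T_j=(\Lambda_j-\mu_j)\circ E$ on $\cM_\sa$ and $T=T_1+T_2$. Then $T_j(f)=m_j(f)$ for all small $f$. Writing an arbitrary projection $f$ as a sum of small ones, we see that $T(f)\ge0$ and that $(\Lambda_j-T_j)(f)$ has spectrum in $\N_0$. This proves (b).

{\bf Step 3: The representation $\rho$.} Extend $T_1$ linearly and $T_2$ antilinearly to $\cM$. Then $\Lambda_j'=\Lambda_j-T_j$ is a Lie $*$-homomorphism. Near $1\in\cM$, the map $\rho_j(x)=\exp\Lambda_j'(\log x)$ is $*$-preserving, multiplicative by the Campbell--Hausdorff formula, and holomorphic or antiholomorphic. For $h=\sum t_lf_l$ with real $t_l$ and a finite partition $(f_l)$ of $1$,
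\[ \rho_j(1+th)=\prod_l(1+tt_l)^{\Lambda_j'(f_l)} \]
is a polynomial in the real variable $t$ of degree $\le N$. Hence the Taylor terms of $\rho_j$ of order $>N$ vanish on $\cM_\sa$, and therefore on $\cM$. So $\rho_j$ extends to a continuous polynomial on $\cM$, which is multiplicative by the identity theorem.

Put $\rho=\rho_1\rho_2$. Then $\rho(\exp h)=\exp((L-T)(h))$ for self-adjoint $h$. Since $0\le L-T\le L$, the map $\rho$ is contractive on the ball and has degree $\le N$.

To prove (c), let $f$ be the limit of the $e_\nu$ and let $q$ be the kernel projection of $(L-T)(f)$. Its central support is $1$, because $T(f)=m(L(f))$. Lemma~\ref{lem:ineq}, applied to $\rho$, gives $0\le1-\rho(1-e_\nu)\le(L-T)(e_\nu)$. So $\rho(1-e_\nu)q\to q$ strongly, and (K2) applies.

{\bf Step 4: The homomorphism $\chi$.} Put $\chi(g)=\pi(g)\rho(g)^{-1}$. Then $\chi(\exp h)=\exp T(h)$ for $h\in\cA_\sa$. By Step~1, $\chi(\exp ik)$ commutes with $\cR_0\supseteq\rho(G)$ for $k\in\cA_\sa$. Hence $\chi$ is a strongly continuous $*$-homomorphism into $\cR_0'$.

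For $k\in\cA_0$ we have $E(k)=0$, so $\chi(\exp ik)=1$. By the Lie--Trotter formula, $\chi(\exp ik)$ depends only on $k$ modulo $\cA_0$. Since $uku^*-k\in\cA_0$ for unitary $u$, the group $\chi(G)$ is abelian. It therefore commutes with $\pi(G)$, and lies in $\cZ$ by Lemma~\ref{lem:G}.
\end{proof}

\subsection{The central factor}

For a closed ideal $J\subseteq\cA$, let $P_J\in\cZ$ be the largest projection with $T(J_\sa)P_J=0$. Then $P_JP_{J'}=P_{J+J'}$. If $J$ is generated by $x\ge0$, then $P_J=\kappa(T(x))$, because $T$ is tracial. For $a\in\cA$, put
\[ Q(a)=\sup\{P_J: a\in G+J\}\in\cZ. \]
Note that $a\in G+J$ means that $a+J$ lies in the identity component of the invertible group of $\cA/J$.

\begin{lem}\label{lem:triv}
If $g\in G\cap(1+J)$, then $\chi(g)P_J=P_J$.
\end{lem}

\begin{proof}
Restricting to $P_J\cH$, we may assume $P_J=1$. Then $\pi=\rho$ on the positive elements of $1+J$, and $\chi(|g|)=1$. It remains to show that $\chi$ is trivial on the group $U$ of unitaries in $G\cap(1+J)$.

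Suppose that $w_\nu\in U$ and $w_\nu(1-e_\nu)=1-e_\nu$, where the $e_\nu\in J$ are as in Proposition~\ref{prop:split}(c). Applying $\pi$ and $\rho$ gives $\chi(w_\nu)\rho(1-e_\nu)=\rho(1-e_\nu)$. Since $\chi(w_\nu)$ is a central unitary,
\begin{equation}\label{eq:w}
\chi(w_\nu)\to1\quad\text{strongly}.
\end{equation}

Next, let $u_\nu\in U$ converge strongly to $1$ in $\cM$. We claim that $\chi(u_\nu)\to1$. Given $\eps>0$, choose a continuous real function $\theta$ on the circle with $|\theta|\le\eps$, $\theta(1)=0$, and $\exp i\theta(\lambda)=\lambda$ on an arc around $1$. Choose a continuous $0\le k\le1$ with $k(1)=0$ and $k=1$ off this arc. Then \eqref{eq:w} applies to $w_\nu=u_\nu\exp(-i\theta(u_\nu))$ and $e_\nu=k(u_\nu)\to0$. As $\|\theta(u_\nu)\|\le\eps$, the continuity of $\chi$ at $1$ proves the claim.

Let $F$ be the strong closure of the graph of $\chi|_U$ in the product of the unitary groups of $\cM$ and $\cZ$. It is a group. Let $f\in J^{**}$ be a small projection, and choose $e_\nu,b_\nu\in J$ by (K1). Applying \eqref{eq:w} to $w_\nu=\exp(itb_\nu)$ shows that $(\exp itf,1)\in F$. By the spectral theorem, every $u\in U$ is a strong limit of products of such elements $\exp itf$. So $(u,1)\in F$, and hence $(1,\chi(u))\in F$. The claim now gives $\chi(u)=1$.
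\end{proof}

\begin{lem}\label{lem:gap}
If $0\le h\in\cA$, then $\ker T(\kappa(h))\subseteq Q(h)\cH$.
\end{lem}

\begin{proof}
The element $h$ is invertible modulo the ideal generated by $(\eps-h)_+$. So $\ker T((\eps-h)_+)\subseteq Q(h)\cH$. As $T\le L$, Lemma~\ref{lem:cont} gives the weaker inclusion
\begin{equation}\label{eq:weak}
\ker L(\kappa(h))\subseteq Q(h)\cH\quad\text{for every } h\ge0.
\end{equation}

Suppose that the lemma fails for $h$. After cutting down by a non-zero central projection, we have $T(\kappa(h))=0$ and $Q(h)=0$. With $x_n=(1/n-h)_+^{1/2}$, the operators $T(x_n^2)$ are then injective. Hence
\[ \Psi_n(x)=T(x_n^2)^{-1}T(x_nxx_n) \]
defines unital positive maps $\cA_\sa\to\cZ$ with $\Psi_n(h)\le1/n$ and $\Psi_n(J_\sa)P_J=0$ for all $J$. Let $\Psi$ be the normal extension to $\cM_\sa$ of a pointwise weak-$*$ cluster point. For $z=c(\kappa(h))$ we get
\[ \Psi(z)=1,\qquad T(z)=0,\qquad \Psi(1_{J^{**}})P_J=0\ \text{ for all } J. \]

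Fix a unit vector $\xi$, and put $\psi=\la\Psi(\cdot)\xi,\xi\ra$ and $\omega=\la T(\cdot)\xi,\xi\ra$. Choose a small projection $f$ and a number $\gamma$ with $\psi(f)>\gamma>0$. By (K1) and Proposition~\ref{prop:split}(c), there are positive contractions $e,b\in\cA$ with
\[ eb=b,\qquad\psi(b)>\gamma,\qquad \|(1-P)\xi\|^2<\gamma\ \text{ for } P=c(\rho(1-e)). \]
Since $\psi(zc(b))=\psi(c(b))>\gamma$, Lemma~\ref{lem:nest} provides an element $h'\ge0$ and a central projection $z'$.

By Lemma~\ref{lem:L}(c) for $\rho$, the operator $(L-T)(\kappa(h'))$ vanishes on the range of $\rho(1-e)$. The central operator $T(\kappa(h'))$ vanishes on $\cR\xi$. So \eqref{eq:weak} gives $\rho(1-e)\cR\xi\subseteq Q(h')\cH$. Since $P$ lies in the weakly closed ideal generated by $\rho(1-e)$, it follows that $P\xi\in Q(h')\cH$.

On the other hand, if $h'$ is invertible modulo $J$, then some $\kappa_\eps(h')$ lies in $J^{**}$, and so does $z'$. Hence $\Psi(z')Q(h')=0$. We arrive at the contradiction $\gamma\le\psi(z')\le\|(1-P)\xi\|^2<\gamma$.
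\end{proof}

\begin{prop}\label{prop:ext}
The homomorphism $\chi$ extends to a continuous representation $\chi\colon\cA\to\cZ$ such that $\chi(a)$ has support $Q(a)$ and $\pi=\chi\rho$ on $\cA$.
\end{prop}

\begin{proof}
Define $\chi(a)$ by
\[ \chi(a)P_J=\chi(g)P_J\ \text{ if } a\in g+J,\ g\in G,\qquad \chi(a)(1-Q(a))=0. \]
These conditions are consistent by Lemma~\ref{lem:triv}, applied to sums of two ideals. Put
\[ \Delta(a)=\inf_{\eps>0}\exp T(\log(|a|+\eps))\in\cZ. \]
Since $T$ is tracial, $\Delta(a^*)=\Delta(a)$. For $a\in g+J$ we have $|\chi(g)|P_J=\Delta(a)P_J$. So $\chi(a)$ is a bounded operator with support $Q(a)$, and $|\chi(a)|=\Delta(a)Q(a)$.

We claim that the support $S$ of $\Delta(a)$ satisfies $S\le Q(a)$, so that $|\chi(a)|=\Delta(a)$. The estimate $\log(|a|+\eps)\le(\log\eps)\kappa(|a|)+\log(\|a\|+1)$, $\eps\le1$, shows that $T(\kappa(|a|))S=0$. The same holds for $a^*$. By Lemma~\ref{lem:gap}, $S\le Q(|a|)Q(|a^*|)$. It therefore suffices to show that $P_J\le Q(a)$ whenever $a$ is invertible modulo $J$.

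Lift the unitary part of $a+J$ to a contraction $b$, and let $\xi\in P_J\cH$. As in Lemma~\ref{lem:G}, the projections $\kappa(|\lambda-b|)$, $|\lambda|=1$, are orthogonal. So $T(\kappa(|\lambda-b|))\xi=0$ for some $\lambda$, and $\xi\in Q(|\lambda-b|)\cH$ by Lemma~\ref{lem:gap}. If $|\lambda-b|$ is invertible modulo $J'$, then modulo $J+J'$ the element $b$ is a unitary whose spectrum omits $\lambda$. Hence $a\in G+J+J'$. Thus $P_JQ(|\lambda-b|)\le Q(a)$, which proves the claim.

Clearly $\chi$ is $*$-preserving and contractive on the ball, and $\chi(ab)=\chi(a)\chi(b)$ holds on $Q(a)Q(b)\cH$. If $ab\in G+J$, then $|b|$ and $|a^*|$ are invertible modulo $J$. So $P_J$ lies under the supports of $\Delta(b)$ and $\Delta(a)$. This gives $Q(ab)\le Q(a)Q(b)$, and $\chi$ is multiplicative.

Let $a_n\to a$. If $a\in g+J$, then eventually $\chi(a_n)P_J=\chi(g+a_n-a)P_J$, which converges to $\chi(a)P_J$. For $\xi\perp Q(a)\cH$, we have
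\[ \limsup_n\|\chi(a_n)\xi\|\le\|\exp T(\log(|a|+\eps))\xi\|, \]
and the right side tends to $\|\Delta(a)\xi\|=0$ as $\eps\to0$. So $\chi$ is continuous. Finally, $\pi=\chi\rho$ by Lemma~\ref{lem:G}.
\end{proof}

\section{Proof of the main theorems}\label{sec:6}

We can now combine the results of the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
Let $\sigma$ be a non-zero irreducible $*$-representation of $\cA$ on $\C^d$. Then $|\det\sigma(a)|^{1/(2d)}$ is a continuous character. It is homogeneous of degree $\frac12$, so it violates (iii).

Conversely, assume that there is no such $\sigma$. Then $\cA^{**}$ has no finite type~I part. By (D2), (D4) and Zorn's lemma, it suffices to find a non-zero analytic subrepresentation in every non-zero continuous representation $\pi$ of degree $\le N$. By Proposition~\ref{prop:int} and Lemma~\ref{lem:L}(b), $L(f)$ has spectrum in $\N_0$ for all projections $f\in\cM$.

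Write $1_{\cA^{**}}$ as a sum of $2n$ equivalent projections $f_l$, where $n\ge N$. The $L(f_l)$ have a joint eigenvector $\xi\ne0$, and at most $N$ of its eigenvalues are non-zero. Hence there is a partial isometry $w\in\cA^{**}$ such that $q=w^*w$ is orthogonal to $ww^*$ and $L(1-q)\xi=0$.

By Kaplansky's theorem, choose contractions $w_\nu\to w$ and self-adjoint contractions $k_\nu\to q-ww^*$ in $\cA$, converging $*$-strongly. The contractions $x_\nu=(k_\nu)_-w_\nu(k_\nu)_+$ satisfy $x_\nu^2=0$ and $x_\nu^*x_\nu\to q$. Lemma~\ref{lem:ineq} shows that $\pi(x_\nu^*x_\nu)\xi\to\xi$. So there is $x\in\cA$ with $x^2=0$ and $\pi(h)\xi\ne0$ for $h=x^*x$.

Let $x=v|x|$ be the polar decomposition, and let $\cC$ be the closure of $h\cA h$. Then $v\cC\subseteq\cA$ and $\cC v=0$. For $a_j,b_j\in\cC$ we therefore have
\[ a_j^*a_k+b_j^*b_k=(a_j+vb_j)^*(a_k+vb_k). \]
So the restriction of $\pi$ to $\ball(\cC)$ satisfies (ii) of Theorem~\ref{thm:A}, and hence (iii). Consequently the function
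\[ a\mapsto\la\pi(a)\pi(h)\xi,\pi(h)\xi\ra=\la\pi(hah)\xi,\xi\ra \]
on $\ball(\cA)$ satisfies (iii). Its minimal dilation is the subrepresentation generated by $\pi(h)\xi$, which is analytic by Proposition~\ref{prop:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
Let $s,t$ be isometries with $s^*t=0$. Then
\[ a_j^*a_k+b_j^*b_k=(sa_j+tb_j)^*(sa_k+tb_k). \]
So every bounded positive definite function satisfies (ii), and it is dilatable by (D2).

Now assume that there is no such pair. We construct a non-zero finite quotient. For complex algebras its existence is due to Kirchberg and R\o rdam \cite{KR00}; we include the argument to cover real ones. Let $I$ be the closed ideal generated by all $1-ss^*$ with $s$ an isometry. The sums $y=\sum_{l=1}^nx_l^*(1-s_ls_l^*)x_l$, with isometries $s_l$, are dense in $I_+$. For such a sum put
\[ s=s_1\cdots s_n,\qquad t=\sum_ls_1\cdots s_{l-1}(1-s_ls_l^*)x_l\in I. \]
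Then $s^*t=0$ and $t^*t=y$. By our assumption, $y$ is never invertible, so $I\ne\cA$.

Let $b$ be a contraction lifting an isometry of $\cA/I$. Choose $y$ with $\|1-b^*b-y\|<1$ and put $d=sb+t$. Then $d^*d=b^*b+y$ is invertible. The isometries $d|d|^{-1}$ and $s$ are unitary modulo $I$, so $b$ is invertible modulo $I$. Thus one-sided invertible elements of $\cA/I$ are invertible. The indicator function of invertibility modulo $I$ is therefore a character. It is discontinuous at $0$ on the line $\R1$, so it violates (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(a) Split $\pi$ by the spectral projections of $D$, which are central. Apply Proposition~\ref{prop:ext} to the extension of each summand to $\cA^1$, restrict to $\ball(\cA)$, and use (D4).

(b) Let $\cB$ be a quotient with spectrum $\Sigma$ as in the statement. An element of $\cB$ is invertible if and only if it is so in each $\sigma\in\Sigma$. On the invertible elements, the modulus of \eqref{eq:char} is $\exp\tau(\log|a|)$ for the bounded trace $\tau=\sum s_\sigma\Tr\circ\,\sigma$, so $\chi$ is continuous there. At the other elements, continuity follows from $|\chi(a)|\le|\det\sigma(a)|^{s_\sigma}$.

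Conversely, let $\pi$ be a continuous character, extended to $\cA^1$. In the proof of Proposition~\ref{prop:split} we now have $m(X)=X$. So $T=L$, $\rho=1$ and $\pi=\chi$. Let $J=\{x: T(x^*x)=0\}$ and $\cB=\cA^1/J$, and let $\tau$ be the trace on $\cB$ induced by $T$. By Proposition~\ref{prop:ext} and its proof, $\chi$ factors through $\cB$ and is non-zero exactly on the identity component of the invertible group. Since $\chi$ is multiplicative, this group is connected. By Lemma~\ref{lem:gap},
\[ \tau(\kappa(h))>0\quad\text{for every non-invertible } h\in\cB_+. \]

Let $\Sigma$ be the spectrum of $\cB$, let $\sigma\in\Sigma$, and let $\theta$ be an associated pure state. Its support $q\in\cB^{**}$ is a minimal projection, equal to the infimum of the $\kappa(h)$ with $h\ge0$ and $\theta(h)=0$ (cf.\ \cite[3.13.6]{Pe79}). This family of projections is closed under countable infima. So $s_\sigma:=\tau(q)$ equals $\tau(\kappa(h))$ for one such $h$, and is positive. It follows that $\sum s_\sigma\dim\sigma\le\tau(1)$. Hence $\Sigma$ is countable and consists of finite-dimensional representations.

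By Lemma~\ref{lem:L}(b), no $\sigma\in\Sigma$ vanishes on $\cA$, so $\cB$ is a quotient of $\cA$. The spectrum of any non-zero quotient of $\cB$ is a countable Baire space with closed points, so it has an isolated point. Such a quotient thus has a full matrix algebra as a direct summand.

For a bounded hermitian trace $\vartheta$ on $\cB$, let $\cB_\vartheta$ be the quotient by the largest ideal contained in $\ker\vartheta$. Then $\vartheta$ is non-zero on each matrix summand of $\cB_\vartheta$. For $\vartheta=\tau-\sum s_\sigma\Tr\circ\,\sigma$, which vanishes on all minimal projections of $\cB^{**}$, this forces $\cB_\vartheta=0$. So $\tau=\sum s_\sigma\Tr\circ\,\sigma$.

By the Lie--Trotter formula and continuity, $\chi(\exp ik)=\exp i\vartheta(k)$ on $\cB_\sa$ for a bounded hermitian trace $\vartheta$. It is integer-valued on projections. Self-adjoint elements of $\cB$ have countable spectrum, so projections lift from $\cB_\vartheta$. Hence $\vartheta$ is a non-zero integer multiple of $\Tr$ on each matrix summand of $\cB_\vartheta$. By boundedness there are only finitely many of these summands, and so they exhaust $\cB_\vartheta$. Thus $\vartheta=\sum k_\sigma\Tr\circ\,\sigma$ is a finite sum with $k_\sigma\in\Z$.

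Now \eqref{eq:char} holds for $\exp h$ and $\exp ih$, $h\in\cB_\sa$, and hence on all invertible elements of $\cB$. Both sides vanish on the other elements.
\end{proof}

Let $X$ be the compact space of all $*$-homomorphisms from $\ball(\cA)$ to the closed unit disc, with the topology of pointwise convergence. Write $\hat a\in C(X)$ for evaluation at $a$.

\begin{cor}\label{cor:fact}
Let $\cA$ be a complex $C^*$-algebra. For every bounded continuous positive definite function $\phi\colon\ball(\cA)\to B(V)$, there is a linear completely positive map $\Phi\colon C(X)\otimes e^{C^*(\cA)}\to B(V)$ with
\[ \phi(a)=\Phi(\hat a\otimes\Gamma(a)). \]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:C}(a) to the minimal dilation. By Gelfand theory, there is a representation of $C(X)$ in the center which maps $\hat a$ to $\chi(a)$. Multiply it by $\hat\rho$ and compress by $\iota$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:7}

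We end with four examples that delimit the results.

\begin{ex}
For a non-integer $\alpha>k$, the character $|t|^\alpha$ of $(-1,1)$ is of class $C^k$ but not analytic. So in Theorem~\ref{thm:A}, rank two cannot be replaced by rank one, nor $C^\infty$ by any $C^k$. The character $z^3/|z|^2$ of the unit disc is linear on each real line through $0$ but not smooth. So planes cannot be replaced by lines through $0$.
\end{ex}

\begin{ex}
Theorem~\ref{thm:B}(a) fails for general seminormed algebras. The unital algebra $\cA=\bigcup_nM_{2^n}(\C)$, with the operator norm and normalized trace $\tau$, has no non-zero finite-dimensional representation. The character
\[ \chi(a)=|\det a|^{2^{-n-1}}=\inf_{\eps>0}\exp\tfrac12\tau(\log(|a|+\eps)),\qquad a\in M_{2^n}(\C), \]
is upper semicontinuous, continuous at invertible elements, and zero at all others. Hence it is continuous. It has degree $\frac12$, so it is not analytic.
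\end{ex}

\begin{ex}
Theorem~\ref{thm:C}(a) fails for the real $C^*$-algebra $\mathbb H\subseteq M_2(\C)$. The map $q\mapsto|q|^{-1/2}q$ is a continuous irreducible representation of degree $\frac12$. In a factorization $\chi\rho$, the factor $\chi$ would be a character, of degree $\ge0$. The analytic factor $\rho$ would be irreducible and non-constant, and hence of degree $\ge1$.
\end{ex}

\begin{ex}
In Corollary~\ref{cor:fact} one cannot restrict to continuous characters. For $\cA=C(\R/\Z)$ and $u\in\R/\Z$, put
\[ \chi_u(f)=\prod_{n\ge2}|f(u+1/n)|^{2^{-n}},\qquad \phi(f)=\int_0^1\chi_u(f)\,du. \]
Each $\chi_u$ is discontinuous: it is non-zero on $\mathrm{dist}(\cdot,u)$, but zero on all functions vanishing near $u$.

For a fixed $f$ with zero set $K$, however, $\chi_u$ is continuous at $f$ unless $u\in K\setminus\bigcup_n(K-1/n)$. This is a null set, since translation is continuous in $L^1$. So $\phi$ is continuous. By the Stone--Weierstrass theorem, its representing measure on $X\setminus\{0\}$ is unique, and this measure is carried by discontinuous characters.
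\end{ex}

\end{document}
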